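# Exact asymptotics of Fisher–KPP fronts driven by a line of fractional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the road–field Fisher–KPP system of Berestycki, Coulon, Roquejoffre and Rossi, with fractional diffusion of order $\alpha$ on the road. We determine the solution up to an error that tends to zero uniformly in the half-plane. On the road, level sets lie at $|x|=(C+o(1))(t^{-3/2}e^t)^{1/(1+2\alpha)}$. We identify the constant $C$ and the limiting profile. In the field we locate the front up to $o(1)$. On every oblique ray its height is $2t-(\frac52+2\alpha)\log t+\log\log t+C'+o(1)$.

## 1. Introduction

### 1.1 The model

We study

$$
\begin{cases}
v_t-\Delta v=f(v), & x\in\mathbb R,\ y>0,\\
u_t+D(-\partial_{xx})^\alpha u=\nu v-(\mu+k)u, & x\in\mathbb R,\ y=0,\\
-v_y=\mu u-\nu v, & x\in\mathbb R,\ y=0.
\end{cases}\tag{1}
$$

Here $0<\alpha<1$, $D,\mu,\nu>0$ and $k\ge0$. The function $f$ is smooth and strictly concave, with $f(0)=f(1)=0$. We normalize $f'(0)=1$; this rescaling of $t,x,y,u$ only changes $D,\mu,\nu,k$.

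The initial datum $(v_0,u_0)\not\equiv(0,0)$ is continuous, nonnegative and compactly supported. Throughout, $(v,u)$ is the bounded solution, classical for $t>0$ (see [2, Appendix]). Set $m=1+2\alpha$ and define $\kappa>0$ by

$$
\mathcal Lu(x):=-D(-\partial_{xx})^\alpha u(x)=\kappa\,\mathrm{P.V.}\!\int\frac{u(x')-u(x)}{|x-x'|^m}\,dx'.
$$

We use the following result, [2, Theorem 2.1].

**(S)** *System (1) has a unique positive bounded steady state $(V_*(y),U_*)$, and $V_*(\infty)=1$. Every solution with bounded, nonnegative, nonzero datum converges to it locally uniformly.*

### 1.2 Previous results

Berestycki, Coulon, Roquejoffre and Rossi [2, Theorems 2.2 and 2.3] proved that the front on the road is at $|x|=e^{t/m+o(t)}$, and that on each ray in the field it is at height $2t+o(t)$. They obtained the upper bound $|x|\le Ct^{-3/(2m)}e^{t/m}$ from the linearized system and asked whether it is sharp.

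To my knowledge, the best result since is that of Chalmin and Roquejoffre [6]. For $k=0$ and every $\delta>0$, they showed that the outermost point of a level set of $u$ eventually satisfies

$$
t^{-\frac3{2m}-\delta}e^{t/m}\le |x|\le Ct^{-\frac3{2m}}e^{t/m}.
$$

They left the improvement of the lower bound open. I know of no refinement of the result on rays.

For the scalar fractional KPP equation, bounds up to constants are in [5] and an asymptotic radius is in [15]. For the classical equation in the plane, the front is at distance $2t-2\log t+O(1)$, and this is known up to $o(1)$ [7, 13]. These results extend Bramson's theorem [3].

### 1.3 New results

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and

$$
Q(\lambda)=(\lambda^2+1+\mu+k)(\lambda+\nu)-\mu\nu,\qquad \ell=\frac{Q'(0)}{Q(0)}=\frac{1+\mu+k}{\nu(1+k)}.
$$

Put $M(t)=\int u(x,t)\,dx$. The initial datum enters the asymptotics only through

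$$
A(\lambda)=\frac{\mu\kappa}{Q(\lambda)}\int_0^\infty e^{-(1+\lambda^2)t}M(t)\,dt,\qquad
B=\lim_{t\to\infty}\iint (y-2t)_+\,e^{y-2t}v\,dx\,dy .
$$

We show that $A(\lambda)$, for $\lambda\ge0$, and $B$ exist in $(0,\infty)$.

The *road profile* $(\mathcal V(y,s),\mathcal U(s))$ is the unique bounded $x$-independent solution of (1), defined for all times $s\in\mathbb R$, such that

$$
(\mathcal V,\mathcal U)=e^s\Big(y+\ell,\ \frac1{1+k}\Big)+O\big(e^{2s}(1+y^2)\big).\tag{2}
$$

It increases from $0$ at $s=-\infty$ to $(V_*,U_*)$ at $s=+\infty$ (Lemma 7).

**Theorem 1 (the road).** *Let*

$$
\vartheta(x,t)=\log\frac{A(0)\,e^t}{\sqrt{4\pi}\,t^{3/2}|x|^m}\in(-\infty,+\infty].
$$

*For every $Y>0$, as $t\to\infty$,*

$$
\sup_{x\in\mathbb R}|u(x,t)-\mathcal U(\vartheta(x,t))|+\sup_{x\in\mathbb R,\ 0\le y\le Y}|v(x,y,t)-\mathcal V(y,\vartheta(x,t))|\to0 .
$$

*In particular, for $\theta\in(0,U_*)$, all points of $\{u(\cdot,t)=\theta\}$ satisfy*

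$$
|x|=(1+o(1))\left(\frac{A(0)\,e^{-\mathcal U^{-1}(\theta)}}{\sqrt{4\pi}}\right)^{1/m}t^{-\frac3{2m}}\,e^{t/m}.
$$

For the field, write $g(s)=s-f(s)$. For $\lambda\in[0,1]$, let $\Psi_\lambda$ be the increasing solution of

$$
\lambda^2\Psi''-(1+\lambda^2)\Psi'+f(\Psi)=0,\quad \Psi(-\infty)=0,\quad\Psi(\infty)=1,\quad\int_{\mathbb R}e^{-s}g(\Psi)\,ds=1.\tag{3}
$$

Then $\Psi_\lambda((1+\lambda^2)t-\lambda y)$ is the KPP wave of speed $\lambda+1/\lambda$. For $\lambda=0$ it is an orbit of the reaction ODE.

For $t\ge2$, put $\lambda=\min(y/2t,1)$, $r=\max(|x|,\sqrt t)$, $\psi(r)=r^{-m}\log r$, and

$$
\Theta(x,y,t)=t-\frac{y^2}{4t}+\log\left(\frac{y+\ell}{\sqrt{4\pi}\,t^{5/2}}\Big(mA(\lambda)\psi(r)+\frac B2G_t(x)\Big)\right).\tag{4}
$$

**Theorem 2 (the field).** *For every function $Y(t)\to\infty$, as $t\to\infty$,*

$$
\sup_{x\in\mathbb R,\ y\ge Y(t)}\big|v(x,y,t)-\Psi_\lambda(\Theta(x,y,t))\big|\to0 .
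$$

Together, the two theorems cover the whole half-plane.

**Corollary 3.** *Fix $\theta\in(0,1)$. Points with $v(x,y,t)=\theta$ and $y\ge\log t$ satisfy (a)–(c) as $t\to\infty$.*

*(a) If $x=\xi\sqrt t$ with $\xi$ fixed, then*

$$
y=2t-2\log t-\frac{\xi^2}4+\log\frac B{4\pi}-\Psi_1^{-1}(\theta)+o(1).
$$

*(b) If $x=y\cot\varphi$ with $\varphi\in(0,\pi)$, $\varphi\ne\pi/2$, then*

$$
y=2t-\Big(\frac52+2\alpha\Big)\log t+\log\log t+\log\frac{mA(1)|\tan\varphi|^m}{2^m\sqrt\pi}-\Psi_1^{-1}(\theta)+o(1).
$$

*(c) If $|x|=e^{\gamma t}$ with $0<\gamma<1/m$, then, with $\lambda=\sqrt{1-m\gamma}$,*

$$
y=2\lambda t-\frac{\log t}{2\lambda}+\frac1\lambda\Big(\log\frac{\lambda(1-\lambda^2)A(\lambda)}{\sqrt\pi}-\Psi_\lambda^{-1}(\theta)\Big)+o(1).
$$

*(d) Moreover, the largest value of $|x|$ on $\{v(\cdot,\cdot,t)\ge\theta\}$ is*

$$
(1+o(1))\left(\frac{A(0)\,e^{-\Psi_0^{-1}(\theta)}}{\sqrt{2\pi e}}\right)^{1/m}t^{-1/m}e^{t/m}.
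$$

By (d), the invasion in the field is ahead of that on the road by a factor of order $t^{1/(2m)}$.

### 1.4 Method and credit

For large $|x|$, we show that the fractional Laplacian acts as a source $\kappa M(t)|x|^{-m}$ in a problem in the variable $y$ alone. The linearization of this problem is explicit. Proposition 9 bounds the nonlinear error by a superlinear power of the *local* size of the linear solution. This bound remains useful near the road after the solution has saturated at height $\sqrt t$, which is what removes the loss $t^{-\delta}$.

Several ideas come from earlier work.

- Chalmin and Roquejoffre [6] observed the early saturation at height $\sqrt t$ and suggested studying the $x$-independent system.
- A tail coefficient given by a time integral of the mass appears for scalar equations in [9]; see also [15].
- Comparison with Dirichlet problems in the moving frame, followed by matching with the wave, comes from [8, 12]. The role of transverse diffusion appears in [14].
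- The $\log\log$ term is related to the Bramson shift for small data, predicted in [4] and proved in [11]. Here the size of the datum and the time vary together.
- The splitting into a Gaussian part and a tail in §6.4 is familiar from Nagaev's large deviation theorems.

## 2. Preliminaries

We write $X\sim Y$ if $X/Y\to1$. Inequalities between pairs are componentwise. Put $N=14$ and

$$
\langle x\rangle=\sqrt{1+x^2},\qquad e_\lambda(y,t)=e^{(1+\lambda^2)t-\lambda y},\qquad H(y,t)=\frac ytG_t(y).
$$

Note that $e^{t-y^2/4t}\le e_\lambda$. For $y>0$, $H(y,\cdot)$ is a probability density, with

$$
\int_0^\infty e^{-\zeta^2t}H(y,t)\,dt=e^{-\zeta y}\quad(\zeta\ge0),\qquad \int_0^tH(y,s)\,ds\le e^{-y^2/4t}.
$$

By the strong maximum principle and Hopf's lemma, $v>0$ for $t,y>0$, and $u\not\equiv0$.

Since $v$ is bounded, we may continue $f$ by its tangent lines below $0$ and above a large constant. Then $f$ is concave and globally Lipschitz, $f'\le1$, and

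$$
0\le g(s)\le Cs_+^{1+\beta}\qquad(s\in\mathbb R,\ 0\le\beta\le1).\tag{5}
$$

### 2.1 Comparison

Let $\mathcal L_R$ be $\mathcal L$ with the integral restricted to $|x-x'|\le R$. Let $\mathcal A$ be $\mathcal L$ or $\mathcal L_R$, and let $c(x,y,t)\le1$ be bounded. The *residuals* of a pair $(V,U)$ are

$$
V_t-\Delta V-cV,\qquad U_t-\mathcal AU+(\mu+k)U-\nu V|_{y=0},\qquad(-V_y+\nu V)|_{y=0}-\mu U.
$$

**Lemma 4.** *Suppose a classical pair has nonpositive residuals, is bounded above on bounded time intervals, and is initially nonpositive. Then it stays nonpositive.*

*Proof.* The function $\mathcal A\langle x\rangle^\alpha$ is bounded. So $e^{Ct}(\langle x\rangle^\alpha+\langle y\rangle,\frac\nu\mu\langle x\rangle^\alpha)$ has positive residuals for large $C$. Subtract $\delta$ times this pair. If a component of the difference reached $0$ for a first time, it would do so at a finite point. There the corresponding residual would be nonnegative, a contradiction. Let $\delta\to0$. ∎

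In particular, (1) has a comparison principle. For a function $Z(x,y,t)\ge0$, write

$$
[Z]=\Big(Z,\ \frac\nu\mu Z|_{y=0}\Big).
$$

The residuals of $[Z]$ are at least

$$
Z_t-\Delta Z-Z,\qquad\frac\nu\mu(Z_t-\mathcal AZ)|_{y=0},\qquad-Z_y|_{y=0}.\tag{6}
$$

We call $Z$ a *barrier* if these three quantities are nonnegative.

We also need a scalar observation. Let $\phi\ge0$ solve $\phi_t=\Delta\phi+f(\phi)$, and let $0<\eta<1$. By concavity, $(1+\eta)\phi$ is a supersolution and $(1-\eta)\phi$ is a subsolution. Since $f'\le1$, the function $d=(|v-\phi|-\eta\phi)_+$ satisfies $d_t\le\Delta d+d$ weakly. Therefore

$$
(|v-\phi|-\eta\phi)_+/e_\lambda\ \text{ is subcaloric in the variables }(x,\,y-2\lambda t,\,t).\tag{7}
$$

**Lemma 5.** *Uniformly for $\lambda\in[0,2]$,*

$$
(v,u)\le C[e_\lambda],\qquad (v,u)\le C\big[(1+t)^N\langle x\rangle^{-m}e_\lambda\big].\tag{8}
$$

*Moreover, $M$ is continuous and $M(t)\le C(1+t)^Ne^{t/m}$.*

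*Proof.* The function $e_\lambda$ is a barrier, which gives the first bound.

Splitting the integral at $|x'-x|=\langle x\rangle/2$ shows that $\mathcal L\langle x\rangle^{-m}\le C\langle x\rangle^{-m}$. Let $T=t+t_0$ and $\rho=T^N(T+x^2)^{-m/2}$. By scaling, $\mathcal L\rho\le CT^{-\alpha}\rho\le\rho$ if $t_0$ is large. Also

$$
\rho_t\ge(N-\tfrac32)\rho/T\ge m(m+1)\rho/T\ge\rho_{xx}.
$$

Thus $\rho e_\lambda$ is a barrier, which gives the second bound.

Finally, $u\le C\min(1,(1+t)^Ne^t|x|^{-m})$. Integrating in $x$ gives the claims on $M$. ∎

Hence $e^{-t}M(t)$ decays exponentially, and $A$ is smooth and positive on $[0,\infty)$.

### 2.2 The profiles

We use the classical facts [10, 1] that, without the integral condition, (3) has an increasing solution, that it is unique up to translation, and that it is $O(|s|e^s)$ at $-\infty$. For $\lambda=0$ this is elementary. The integral in (3) is therefore finite and positive, and it selects one translate.

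**Lemma 6.** *The map $\lambda\mapsto\Psi_\lambda$ is continuous from $[0,1]$ to $L^\infty(\mathbb R)$, and $\Psi_1(s)\sim|s|e^s$ as $s\to-\infty$. For $\lambda<1$, put $\sigma=1-\lambda^2$ and $\omega=e^s/\sigma$. Then, with $C$ independent of $\lambda$,*

$$
0\le\omega-\Psi_\lambda(s)\le C\sigma^{-2}\omega^{1+\sigma/2}.\tag{9}
$$

*Proof.* Let $F=e^{-s}\Psi_\lambda$ and $j(s)=\int_s^\infty e^{-\tau}g(\Psi_\lambda(\tau))\,d\tau$. Then $j\le\min(1,e^{-s})$ and $j(-\infty)=1$. Multiplying (3) by $e^{-s}$ and integrating gives $\sigma F-\lambda^2F'=j$. Hence $F=j$ if $\lambda=0$, and otherwise

$$
F(s)=\lambda^{-2}\int_0^\infty e^{-\sigma\tau/\lambda^2}j(s+\tau)\,d\tau.\tag{10}
$$

For $\lambda=1$ this gives $F\sim|s|$ at $-\infty$. For $\lambda<1$ it gives $\Psi_\lambda\le\omega$. By (5) with $\beta=\sigma/2$, we then have $1-j\le C\sigma^{-2}\omega^{\sigma/2}$. Inserting this into the formula for $F$ proves (9).

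Treating $\lambda\le\frac12$ and $\lambda\ge\frac12$ separately, we also get $\Psi_\lambda\le4(1+|s|)e^s$. Solving (3) as a linear equation for $\Psi_\lambda'$ gives $0\le\Psi'_\lambda\le\max f$.

Let $\lambda_n\to\lambda$. Every subsequential locally uniform limit of $\Psi_{\lambda_n}$ is a nondecreasing solution of the limiting ODE and vanishes at $-\infty$. It satisfies the integral condition by dominated convergence. It is therefore nonzero, tends to $1$ at $+\infty$, and equals $\Psi_\lambda$. By monotonicity the convergence is uniform. ∎

**Lemma 7.** *The road profile exists and is unique. It is nondecreasing in $s$ and tends locally uniformly to $(V_*,U_*)$ as $s\to\infty$. The function $\mathcal U$ is strictly increasing.*

*Proof.* The pair $\mathbf h(s)=e^s(y+\ell,\frac1{1+k})$ solves (1) with $f(v)$ replaced by $v$. For real $n>0$, let $\mathbf V_n$ solve (1) from time $-n$, with datum $\min(\mathbf h(-n),(V_*,U_*))$. By comparison, $\mathbf V_n\le\min(\mathbf h,(V_*,U_*))$. Hence $\mathbf V_n$ is nonincreasing in $n$.

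The difference $\mathbf h-\mathbf V_n$ solves the linear system with a source at most $Ce^{2s}(y+\ell)^2$ in the field. Initially it is at most $C[e^{-2n}(y^2+8)]$. Since

$$
(\partial_s-\partial_{yy}-1)\big(e^{2s}(y^2+8)\big)=e^{2s}(y^2+6),
$$

Lemma 4 gives $0\le\mathbf h-\mathbf V_n\le C[e^{2s}(y^2+8)]$. By one-dimensional parabolic estimates, the limit as $n\to\infty$ is a solution. It satisfies (2).

The function $e^{5s/4}(y^2+8)$ is a barrier. Comparing from time $-n$, two bounded solutions satisfying (2) differ by at most $C[e^{-2n+5(s+n)/4}(y^2+8)]$. This proves uniqueness.

For $\delta>0$, comparison gives $\mathbf V_n(s+\delta)\ge\mathbf V_{n+\delta}(s)$, whence monotonicity. The function $d(s)=\mathcal U(s+\delta)-\mathcal U(s)$ is positive near $-\infty$ and satisfies $d'\ge-(\mu+k)d$, so it is positive everywhere. The limit as $s\to\infty$ follows from (S). ∎

## 3. Linearization for large $|x|$

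Let $(\bar V(y,t),\bar U(t))$ solve, with zero initial datum,

$$
\bar V_t=\bar V_{yy}+\bar V,\qquad\bar U'=\nu\bar V(0,t)-(\mu+k)\bar U+\kappa M(t),\qquad-\bar V_y(0,t)=\mu\bar U-\nu\bar V(0,t).
$$

By Lemmas 4 and 5, $0\le(\bar V,\bar U)\le C[e^t]$.

**Lemma 8.** *For all $y\ge0$ and $t>0$,*

$$
\bar V\le C\min\Big(1,\frac{1+y}{(1+t)^{3/2}}\Big)e^{t-y^2/4t}.\tag{11}
$$

*As $t\to\infty$, uniformly for $0\le y\le3t$,*

$$
\bar V\sim A\Big(\frac y{2t}\Big)\frac{y+\ell}{\sqrt{4\pi}\,t^{3/2}}\,e^{t-y^2/4t},\qquad\bar U\sim\frac{A(0)\,e^t}{(1+k)\sqrt{4\pi}\,t^{3/2}}.\tag{12}
$$

*Proof.* Let $q(t)=e^{-t}\bar V(0,t)$ and $S(t)=\kappa e^{-t}M(t)$. For $y>0$,

$$
e^{-t}\bar V(y,t)=\int_0^tq(s)H(y,t-s)\,ds.\tag{13}
$$

Let $\hat q,\hat S,\hat U$ be the Laplace transforms of $q,S,e^{-t}\bar U$ at $\zeta^2$, where $\zeta>0$. The two equations on $y=0$ become

$$
(\zeta+\nu)\hat q=\mu\hat U,\qquad(\zeta^2+1+\mu+k)\hat U=\nu\hat q+\hat S.
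$$

Thus $\hat q=\mu\hat S/Q(\zeta)=A(\zeta)$.

We have $Q(\zeta)=\zeta^3+\nu\zeta^2+(1+\mu+k)\zeta+\nu(1+k)$. Its coefficients are positive and $\nu(1+\mu+k)>\nu(1+k)$. By the Routh–Hurwitz criterion, all its roots have negative real part. So

$$
1/Q(\zeta)=\int_0^\infty e^{-\zeta y}\varpi(y)\,dy
$$

with $\varpi$ exponentially decaying. It follows that $q=\mu\,\Pi*S$, where $\Pi(t)=\int_0^\infty\varpi(y)H(y,t)\,dy$. The function $\Pi$ is integrable, and

$$
\sqrt{4\pi}\,t^{3/2}\Pi(t)\to\int_0^\infty y\,\varpi(y)\,dy=\frac{\ell}{Q(0)}.
$$

Since $S$ decays exponentially,

$$
q(t)\sim\frac{\ell A(0)}{\sqrt{4\pi}\,t^{3/2}}.\tag{14}
$$

The ODE for $\bar U$ gives $e^{-t}\bar U\sim\nu q/(1+\mu+k)$, which is the second claim in (12).

Since $q$ is bounded, (13) gives $\bar V\le Ce^{t-y^2/4t}$. For $t\ge1$, split (13) at $s=t/2$. The first part equals

$$
H(y,t)\int_0^{t/2}q(s)\Big(1-\frac st\Big)^{-3/2}\exp\Big(-\frac{y^2s}{4t(t-s)}\Big)ds.
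$$

This is at most $CH(y,t)$. By dominated convergence it is $H(y,t)(A(y/2t)+o(1))$, uniformly for $y\le3t$.

The second part is at most $Ct^{-3/2}e^{-y^2/2t}$, which completes (11). It is $o(H(y,t))$ if $y\to\infty$. If $y$ stays bounded, it is asymptotic to $q(t)$, by (14) and tightness of the densities $H(y,\cdot)$. This proves (12). ∎

**Proposition 9.** *Let $|x|$ be large, $0\le t\le|x|$, $y\ge0$ and $\lambda\in[0,1]$. Put $\varepsilon=|x|^{-m}$, $\sigma=1-\lambda^2$, and*

$$
E_\lambda=\varepsilon|x|^{-\alpha/4}(1+t)^Ne_\lambda,\qquad W_\lambda=\varepsilon\frac{1+y}{(1+t)^{3/2}}\,e_\lambda .
$$

*Then, with $C$ independent of $x,y,t,\lambda$,*

$$
-C[E_\lambda]\le\varepsilon(\bar V,\bar U)-(v,u)\le C[E_\lambda+Z_\lambda],\tag{15}
$$

*where $Z_\lambda=\sigma^{-8}W_\lambda^{1+\sigma/2}$ for $\lambda<1$, and $Z_1=\varepsilon^2e^te_1$.*

*Proof.* Fix $x_0$ and put $X=|x_0|$, $R=X^{1/2}$. Freeze $\varepsilon=X^{-m}$ and let $w=\varepsilon\bar V$. Take $\mathcal A=\mathcal L_R$ and $c=(f(v)-f(w))/(v-w)$, with $c=0$ where $v=w$. The residuals of $(v,u)-\varepsilon(\bar V,\bar U)$ are $-g(w)$, $F$ and $0$, where

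$$
F(x,t)=\kappa\int_{|x'-x|>R}\frac{u(x',t)-u(x,t)}{|x-x'|^m}\,dx'-\varepsilon\kappa M(t).
$$

*Step 1: the size of $F$.* Let $\Gamma=(1+t)^Ne^t$, so that $u\le C\Gamma\langle x\rangle^{-m}$. Suppose $|x-x_0|\le X^{3/4}$.

- For $|x'|\le X^{3/4}$, the kernel is $\varepsilon(1+O(X^{-1/4}))$. The mass of $u$ on this set is $M+O(\Gamma X^{-3\alpha/2})$.
- The values $u(x')$ with $X^{3/4}<|x'|\le X/2$ contribute $O(\varepsilon\Gamma X^{-3\alpha/2})$.
- The values $u(x')$ with $|x'|>X/2$, and the term $-u(x)$, contribute $O(\varepsilon\Gamma R^{-2\alpha})$.

Thus $|F|\le C\varepsilon\Gamma X^{-\alpha/4}$ for such $x$. For all other $x$, we have $|F|\le C\Gamma$, while $\chi(x):=\cosh((x-x_0)/R)\ge\frac12e^{X^{1/4}}$. Hence

$$
|F|\le C\varepsilon\Gamma X^{-\alpha/4}\chi\quad\text{on }\mathbb R .
$$

Now $\chi''=\chi/X$ and $\mathcal L_R\chi=CR^{-2\alpha}\chi\le\chi/2$ for large $X$. Therefore

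$$
\tilde E=\varepsilon X^{-\alpha/4}(1+t)^Ne^{t/X}\chi(x)e_\lambda
$$

is a barrier, and the second residual of $C[\tilde E]$ dominates $|F|$. At $t=0$, $C[\tilde E]$ also dominates $(v_0,u_0)$, because $\chi\ge\frac12e^{X^{1/4}}$ on the support. Lemma 4, evaluated at $x=x_0$, gives the left inequality in (15).

It also gives $\varepsilon(\bar V,\bar U)-(v,u)\le[C\tilde E+Z]$ for any barrier $Z(y,t)$ such that

$$
Z_t-Z_{yy}-Z\ge g(w).\tag{16}
$$

*Step 2: solutions of (16).* By (5) and (11), $g(w)\le C\varepsilon^2e^te_1$. So $Z=CZ_1$ works when $\lambda=1$.

For $\lambda<1$, let $\beta=\sigma/2$, $n=7/\sigma$, and

$$
\tilde W=\varepsilon\,\frac{(y^2+n^2)^{1/2}}{(t+n^2)^{3/2}}\,e_\lambda,\qquad\tilde Z=\tilde W^{1+\beta}.
$$

On $y=0$ we have $\tilde Z_y\le0$ and $\tilde Z_t\ge0$. The function $d=y/(y^2+n^2)$ satisfies $0\le d\le1/(2n)$ and $d'\le n^{-2}$. Hence

$$
\begin{aligned}
\frac{\tilde Z_t-\tilde Z_{yy}-\tilde Z}{\tilde Z}
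&=(1+\beta)\Big(1+\lambda^2-\frac3{2(t+n^2)}-d'\Big)-(1+\beta)^2(\lambda-d)^2-1\\
&\ge\beta\big(1-(1+\beta)\lambda^2\big)-\frac5{n^2}\ \ge\ \frac{\sigma^2}4-\frac{5\sigma^2}{49}\ \ge\ \frac{\sigma^2}8 .
\end{aligned}
$$

By (11), $w\le CW_\lambda\le Cn^3\tilde W$, so $g(w)\le Cn^{9/2}\tilde Z$ by (5). Thus $Z=Cn^{13/2}\tilde Z$ satisfies (16). Since $\tilde W\le nW_\lambda$, we have $Z\le Cn^8W_\lambda^{1+\beta}\le CZ_\lambda$. ∎

## 4. Proof of Theorem 1

Take $t_n\to\infty$ and arbitrary $x_n$. After extraction, $\vartheta(x_n,t_n)\to\vartheta_0\in[-\infty,\infty]$. We must show that $(v(x_n,y,t_n),u(x_n,t_n))$ tends to $(\mathcal V(y,\vartheta_0),\mathcal U(\vartheta_0))$, locally uniformly in $y$.

**Case $\vartheta_0=-\infty$.** Here $|x_n|$ is at least exponentially large in $t_n$. By (12) and the left inequality in (15) with $\lambda=0$, both components are $O(e^{\vartheta(x_n,t_n)})$ for bounded $y$. So they tend to $0$.

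**Case $\vartheta_0\in\mathbb R$.** Fix $\tau,R\ge1$. For $0\le s\le\tau$, set

$$
\mathbf d_n(s)=(v,u)(\cdot,t_n-\tau+s)-(\mathcal V,\mathcal U)(\cdot,\vartheta_0-\tau+s).
$$

Consider time $t_n-\tau$, with $|x-x_n|\le R$ and $y\le e^{\tau}$. By (12), uniformly on this set,

$$
\varepsilon(\bar V,\bar U)\to e^{\vartheta_0-\tau}\Big(y+\ell,\frac1{1+k}\Big).
$$

Also $E_0\to0$, and $W_0\le Ce^{-\tau}(1+y)$ for large $n$. So (15) and (2) give, for large $n$,

$$
|\mathbf d_n(0)|\le C\big[e^{-3\tau/2}(y^2+8)\big]\qquad(|x-x_n|\le R),
$$

with $C$ independent of $\tau$ and $R$. The same bound holds for $y\ge e^\tau$, because both solutions are bounded.

Let

$$
\chi_R(x)=\frac{2(x-x_n)^2}{R^2+(x-x_n)^2},\qquad\delta_R=\sup\big(|\chi_R''|+|\mathcal L\chi_R|\big).
$$

Then $\chi_R\ge1$ for $|x-x_n|\ge R$, and $\delta_R\to0$ as $R\to\infty$ by scaling. The function

$$
Z=Ce^{-3\tau/2+5s/4}(y^2+8)+Ce^{2s}(\chi_R+\delta_R)
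$$

is a barrier, and $|\mathbf d_n(0)|\le[Z(0)]$ everywhere. The pairs $\pm\mathbf d_n$ have zero residuals for a suitable $c\le1$. By Lemma 4, at $x=x_n$,

$$
|\mathbf d_n(\tau)|\le C\big[e^{-\tau/4}(y^2+8)+e^{2\tau}\delta_R\big].
$$

Let $n\to\infty$, then $R\to\infty$, then $\tau\to\infty$.

**Case $\vartheta_0=+\infty$.** If $x_n$ is bounded, apply (S). So assume $|x_n|\to\infty$. The upper bound follows from (S) and comparison with a solution having a large constant datum.

For the lower bound, choose $s_n\to\infty$ with $\vartheta(x_n,s_n)=0$. Then $t_n-s_n\to\infty$. By the previous case, $u(x_n+x,s_n)\ge\mathcal U(0)/2$ for $|x|\le1$ and large $n$. Compare with translates of one solution having a small compactly supported datum, and apply (S).

The formula for the level sets follows because $\mathcal U$ is continuous and strictly increasing. ∎

## 5. The frame moving at speed 2

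Put $z=y-2s$ and $p(x,z,s)=e^zv(x,y,s)$, extended by $0$ for $z<-2s$. In $\{z>-2s\}$,

$$
p_s-\Delta p+e^zg(e^{-z}p)=0,\qquad0\le e^zg(e^{-z}p)\le Ce^{-z}p^2.\tag{17}
$$

Boundedness of $v$, and (8) with $\lambda=1\pm s^{-1/2}$, give

$$
p\le Ce^z,\qquad p\le C\min\big(1,s^N\langle x\rangle^{-m}\big)e^{-|z|/\sqrt s}\qquad(s\ge1).\tag{18}
$$

The Dirichlet heat kernel of the half-line $z>-b$ is

$$
K^b_\tau(z,z')=G_\tau(z-z')-G_\tau(z+z'+2b)=G_\tau(z-z')\big(1-e^{-(z+b)(z'+b)/\tau}\big).
$$

We extend it by $0$ when $z\le-b$ or $z'\le-b$. It satisfies

$$
\int(z+b)K^b_\tau(z,z')\,dz=(z'+b)_+,\qquad\int K^b_\tau(z,z')\,dz\le\frac{(z'+b)_+}{\sqrt\tau}.\tag{19}
$$

For $s<s'$ and $b\le2s$, define

$$
T^b_{s,s'}(x,z)=\iint G_{s'-s}(x-x')K^b_{s'-s}(z,z')\,p(x',z',s)\,dx'dz'.
$$

Since $p$ is bounded and subcaloric, for $z>-b$ we have

$$
p(x,z,s')\le T^b_{s,s'}(x,z)+\int_s^{s'}\!\!\int H(z+b,s'-\tau)\,G_{s'-\tau}(x-x')\,p(x',-b,\tau)\,dx'd\tau.\tag{20}
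$$

Conversely,

$$
p(x,z,s')\ge T^b_{s,s'}(x,z)\exp\Big(-C\int_s^{s'}\sup_{x',z'}e^{-z'}T^b_{s,\tau}(x',z')\,d\tau\Big),\tag{21}
$$

because the right side is a subsolution of (17) in $\{z>-b\}$.

**Lemma 10.** *The limit $B$ exists in $(0,\infty)$. If $b=o(\sqrt s)$ as $s\to\infty$, then*

$$
\iint(z+b)_+\,p(x,z,s)\,dx\,dz\to B.
$$

*Proof.* Let $P(z,s)=\int p\,dx$ and $J(s)=\int(z+s^{1/4})_+P(z,s)\,dz$. With $\beta=1-1/m$, (18) gives

$$
P\le Cs^Ne^{\beta z},\qquad P\le Cs^Ne^{-|z|/\sqrt s}.
$$

Let $s\ge1$, $2s\le s'\le4s$ and $b_0=s^{1/4}$. Integrating (20) in $x$ and using the first of these bounds, we get, for all $z$,

$$
P(z,s')\le\int K^{b_0}_{s'-s}(z,z')P(z',s)\,dz'+Cs^Ne^{-\beta s^{1/4}}.
$$

Use this for $-2s'\le z\le s$, and the second bound for $z>s$. By (19),

$$
\int P(z,s')\,dz\le\frac{J(s)}{\sqrt s}+\frac Cs,\qquad J(s')\le(1+Cs^{-1/4})J(s)+\frac Cs.
$$

Iterating the second inequality gives

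$$
1+J(s')\le(1+Cs^{-1/4})(1+J(s))\qquad\text{for all }s'\ge2s.
$$

So $J$ is bounded and $\limsup J\le\liminf J$. Thus $J$ converges. The first inequality then gives $\int P(z,s)\,dz=O(s^{-1/2})$. Hence replacing $s^{1/4}$ in $J$ by any $b=o(\sqrt s)$, including $b=0$, does not change the limit.

For positivity, note that $K^0_\tau(z,z')\le Czz'\tau^{-3/2}$ for $z,z'>0$. So $e^{-z}T^0_{1,s}\le Cs^{-2}$, and (21) gives $p\ge C^{-1}T^0_{1,s}$. By (19), $B\ge C^{-1}\iint z_+\,p(x,z,1)\,dx\,dz>0$. ∎

From now on, $a=2A(1)$.

**Lemma 11.** *Let $|x_0|\to\infty$, and put $\varepsilon=|x_0|^{-m}=e^{-L}$. Let $h\to\infty$ with $h=o(L)$. Then, uniformly for $z\in\mathbb R$ and $L\le s\le e^{h/2}$,*

$$
(a-o(1))K^{L-h}_s(z,0)-Ce^{-h}\le\frac{p(x_0,z,s)}\varepsilon\le(a+o(1))K^{L+h}_s(z,0)+Ce^{-h}.
$$

*Proof.* Take $b=L+h$ for the upper bound and $b=L-h$ for the lower bound. For $z\le-b$ the claims follow from $0\le p\le Ce^z$. Let $s_0=L/4$. We compare in the domain

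$$
\Omega=\{s>s_0,\ z>\max(-2s,-b)\}.
$$

First examine its parabolic boundary for $|x-x_0|\le|x_0|^{3/4}$. There $|x|^{-m}\sim\varepsilon$.

*On $s=s_0$.* Proposition 9 with $\lambda=1$ gives

$$
\big|p-|x|^{-m}\bar V/e_1\big|\le C\varepsilon\big(|x_0|^{-\alpha/4}L^N+e^{-3L/4}\big)\le\varepsilon e^{-h}.
$$

For $|z|\le\sqrt{hL}=o(s_0)$, (12) gives $\bar V/e_1\sim aG_{s_0}(z)$. For $|z|\ge\sqrt{hL}$, both $\bar V/e_1$ and $G_{s_0}(z)$ are at most $Ce^{-z^2/L}\le Ce^{-h}$, by (11). Also $G_{s_0}(z+2b)\le e^{-L}$ for $z\ge-2s_0$. Thus

$$
p/\varepsilon=(a+o(1))K^b_{s_0}(z,0)+O(e^{-h}).
$$

*On $z=-2s$.* By (8) with $\lambda=0$, $p\le C\varepsilon s^Ne^{-s}\le\varepsilon e^{-h}$. Also $K^b_s(z,0)\le e^{-s}\le e^{-h}$.

*On $z=-b$.* Here $K^b_s(z,0)=0$ and $0\le p\le Ce^{-b}$.

To handle the other values of $x$, let

$$
\Xi=C\varepsilon e^{-h}+\varepsilon^2e^{s/|x_0|}\cosh\frac{x-x_0}{|x_0|^{1/2}}.
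$$

This function is caloric. It tends to infinity uniformly on $|x-x_0|\ge|x_0|^{3/4}$, whereas $p\le C$. At $x=x_0$ it is $O(\varepsilon e^{-h})$ for $s\le e^{h/2}$.

Fix $\eta\in(0,a)$ and take $|x_0|$ large. For $b=L+h$, the caloric function $\varepsilon(a+\eta)K^b_s(z,0)+\Xi$ dominates $p$ on the parabolic boundary of $\Omega$, hence in $\Omega$.

For $b=L-h$, we have $\varepsilon e^{-z}K^b_s(z,0)\le e^{-h}$ in $\Omega$. So, for $C'$ large,

$$
\varepsilon(a-\eta)\exp(-C'se^{-h})\,K_s^b(z,0)-\Xi
$$

is a subsolution of (17). It lies below $p$ on the parabolic boundary, hence in $\Omega$. Finally, $se^{-h}\to0$ for $s\le e^{h/2}$, and $\eta$ is arbitrary. ∎

## 6. Proof of Theorem 2

Consider a sequence $(x_0,y_0,t)$ with $y_0,t\to\infty$. We omit the index and pass to subsequences freely. Let $\lambda$, $r$ and $\Theta_0$ be the corresponding values in (4), and put

$$
L=m\log r,\qquad\varepsilon=e^{-L},\qquad z_0=y_0-2t.
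$$

We must prove

$$
v(x_0,y_0,t)-\Psi_\lambda(\Theta_0)\to0.\tag{22}
$$

Directly from (4),

$$
\Theta(x,y,s)\le C-\tfrac32\log s\qquad\text{if }y\ge2s.\tag{23}
$$

In §§6.1–6.4 we assume that $\Theta_0$ is bounded. Then $y_0<2t$ eventually, by (23). We distinguish three ranges of $L$. When $L\ge(\log t)^{3/2}$, the number $r=|x_0|$ exceeds every power of $t$, and the term $G_t(x_0)$ in (4) is negligible.

### 6.1 The range $L\ge t^{0.51}$

Let $\sigma=1-\lambda^2$. Boundedness of $\Theta_0$ gives $L=O(t)$ and $\sigma t=L+O(\log t)$, so $\sigma\sim L/t$. Treating $y_0\le t$ and $y_0>t$ separately, we find $\sigma^{-1}\le2y_0^{0.49}$. Put

$$
h=(\log y_0)^2,\qquad R=h^2/\sigma,\qquad\tau=h^3/\sigma^2.
$$

Then $R^2+\tau=o(y_0)$, and $e^{-h}$ is smaller than every power of $y_0^{-1}$.

With $\xi=y-2\lambda s$, consider the box

$$
|x-x_0|\le R,\qquad|\xi|\le R,\qquad t-\tau\le s\le t.
$$

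In it, $y\sim y_0$, $s\sim t$, $y/2s-\lambda\to0$ and $\xi^2/s\to0$. Define

$$
\omega=\sigma^{-1}e^{\Theta_0+\sigma(s-t)-\lambda\xi},\qquad\phi=\Psi_\lambda\big(\Theta_0+\sigma(s-t)-\lambda\xi\big).
$$

Then $\omega$ is a constant multiple of $e_\lambda$, and $\phi$ solves the field equation.

Since $s-y^2/4s=\sigma s-\lambda\xi-\xi^2/4s$, (4) and (12) give, uniformly in the box,

$$
|x|^{-m}\bar V\sim\omega,\qquad W_\lambda\le C\omega,\qquad E_\lambda=o(\omega).
$$

By (15) and (9), it follows that $v\le2\omega$, $\phi\le\omega$, and

$$
|v-\omega|+|\phi-\omega|\le\omega\big(o(1)+C\sigma^{-8}\omega^{\sigma/2}\big).
$$

At $s=t-\tau$ we have $\omega^{\sigma/2}\le Ce^{-(h^3-h^2)/2}$. Hence $v\sim\phi$ uniformly on the bottom of the box.

Fix $\eta\in(0,1)$. By (7), $d=(|v-\phi|-\eta\phi)_+/\omega$ is subcaloric in $(x,\xi,s)$. It is at most $2$, and it eventually vanishes on the bottom. With $\delta=R/(2\tau)$, the maximum principle gives

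$$
d\le2e^{\delta^2(s-t+\tau)}\,\frac{\cosh(\delta(x-x_0))+\cosh(\delta\xi)}{\cosh(\delta R)}.
$$

At $(x_0,y_0,t)$ the right side is at most $8e^{-R^2/4\tau}=8e^{-h/4}$. Thus

$$
|v(x_0,y_0,t)-\Psi_\lambda(\Theta_0)|\le\eta+C\sigma^{-1}e^{-h/4}=\eta+o(1).
$$

This proves (22).

### 6.2 A criterion for the range $L\le t^{0.51}$

Now (4) gives $-z_0-z_0^2/4t\le L+O(\log t)$. Since $-2t\le z_0\le0$ and $L\ge\frac12\log t$, we obtain $z_0=O(L)$. In particular $\lambda\to1$. By Lemma 6, we may replace $\Psi_\lambda$ by $\Psi_1$ in (22).

Let $\Lambda=t^{0.04}$. We claim that it suffices to prove

$$
p(x,z_0+\Lambda,s)\sim\Lambda e^{\Theta_0+z_0}\quad\text{uniformly for }|x-x_0|\le\Lambda^3,\ \ t-\Lambda^4\le s\le t.\tag{24}
$$

Indeed, put $\xi=z-z_0$ and $\phi=\Psi_1(\Theta_0-\xi)$, and fix $\eta\in(0,1)$. Consider $d=e^\xi(|v-\phi|-\eta\phi)_+$ for $|\xi|\le\Lambda$ and $(x,s)$ as in (24). It is subcaloric by (7), and $d\le Ce^\xi$. By (24) and Lemma 6, $v\sim\phi$ on $\xi=\Lambda$, so $d$ eventually vanishes there. The maximum principle gives

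$$
d\le Ce^{-\Lambda}+Ce^\Lambda\cos\Big(\frac\xi\Lambda\Big)\left(e^{-(s-t+\Lambda^4)/\Lambda^2}+\frac{\cosh((x-x_0)/\Lambda)}{\cosh(\Lambda^2)}\right),
$$

since the right side is caloric and dominates $d$ on the parabolic boundary. At $(x,\xi,s)=(x_0,0,t)$ it tends to $0$. This proves the claim.

### 6.3 The range $(\log t)^{3/2}\le L\le t^{0.51}$

Here (4) gives

$$
z_0=-L+O(t^{0.02}),\qquad e^{\Theta_0+z_0}\sim\frac{a\varepsilon L}tG_t(z_0).
$$

Take $h=\min(t^{0.03},L^{3/4})$. Then

$$
h=o(L),\qquad h=o(\Lambda),\qquad\log t+L^2/t=o(h).
$$

So Lemma 11 applies at every $(x,s)$ in (24), and $m\log|x|=L+o(1)$ there.

Let $z=z_0+\Lambda$ and $b=m\log|x|\pm h$. We have $z+b\sim\Lambda$, $b\sim L$, $\Lambda L/t\to0$ and $G_s(z)\sim G_t(z_0)$. Hence

$$
K_s^b(z,0)\sim\frac{\Lambda L}tG_t(z_0).
$$

The error $e^{-h}$ is negligible compared with this quantity, because $\log t+z_0^2/t=o(h)$. Lemma 11 therefore gives (24).

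### 6.4 The range $L\le(\log t)^{3/2}$

Define

$$
\mathcal N(x,s)=BG_s(x)+am\,\psi\big(\max(|x|,\sqrt s)\big).
$$

Since $z_0=O((\log t)^{3/2})$, (4) gives

$$
e^{\Theta_0+z_0}\sim\frac{\mathcal N(x_0,t)}{\sqrt{4\pi}\,t^{3/2}},\qquad\mathcal N(x_0,t)\ge e^{-(\log t)^{3/2}}.\tag{25}
$$

Put $b=(\log t)^2$ and $s_1=(\log t)^6$. Let $(x,s)$ be as in (24), and set $z=z_0+\Lambda$ and $\tau=s-s_1$. Then

$$
\mathcal N(x,\tau)\sim\mathcal N(x_0,t).\tag{26}
$$

Indeed, the terms containing $\psi$ are asymptotic to each other. So are the Gaussian terms if $|x_0|\le t^{0.6}$, and otherwise both Gaussian terms are negligible.

*Step 1: reduction to a convolution in $x$.* By (18), (20) and (21),

$$
e^{-Cte^{-b}}\,T^{-b}_{s_1,s}(x,z)\le p(x,z,s)\le T^b_{s_1,s}(x,z)+Ce^{-b}.
$$

By (18), the region $z'>s_1$ contributes at most $Ce^{-\sqrt{s_1}}\le Ce^{-b}$ to $T^{\pm b}_{s_1,s}$. Uniformly for $z'\le s_1$,

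$$
K_\tau^{\pm b}(z,z')=(1+o(1))\frac{\Lambda\,(z'\pm b)_+}{\sqrt{4\pi}\,t^{3/2}}.
$$

Define

$$
I_\pm(x')=\int_{z'\le s_1}(z'\pm b)_+\,p(x',z',s_1)\,dz'.
$$

By (25), the errors $e^{-b}$ are negligible. In view of (26), (24) will follow from

$$
\int G_\tau(x-x')I_\pm(x')\,dx'\sim\mathcal N(x,\tau).\tag{27}
$$

*Step 2: the functions $I_\pm$.* By (18), $I_\pm(x')\le Cs_1^{N+2}\langle x'\rangle^{-m}$. Since $b=o(\sqrt{s_1})$, Lemma 10 and (18) give

$$
\int_{|x'|\le t^{1/4}}I_\pm\to B,\qquad\int_{|x'|>t^{1/4}}I_\pm\to0.\tag{28}
$$

Next let $t^{1/4}\le|x'|\le X_*:=e^{(\log t)^{3/2}}$. Put $L'=m\log|x'|$ and $h=\sqrt{L'}$. Then $L'\le s_1\le e^{h/2}$ and $s_1^2e^{-h}\to0$. For $b'=L'+h$ or $b'=L'-h$, (19) gives

$$
\int(z'\pm b)_+K_{s_1}^{b'}(z',0)\,dz'=b'\Big(1+O\Big(\frac{b+b'}{\sqrt{s_1}}\Big)\Big)\sim L'.
$$

The region $z'>s_1$ contributes $o(1)$ to this integral. By Lemma 11,

$$
I_\pm(x')\sim am\,\psi(|x'|)\qquad\text{uniformly for }t^{1/4}\le|x'|\le X_*.\tag{29}
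$$

*Step 3: proof of (27).* The region $|x'|\le t^{1/4}$ contributes $BG_\tau(x)+o(\mathcal N(x,\tau))$. Indeed, if $|x|\le t^{0.6}$, then $G_\tau(x-x')\sim G_\tau(x)$ on this region, and (28) applies. Otherwise both Gaussians are at most $e^{-|x|^{1/3}/5}=o(\psi(|x|))$.

For the region $|x'|>t^{1/4}$, let $\xi=|x|/\sqrt\tau$. Suppose first that $\xi$ is bounded. By (28), this region contributes $o(\tau^{-1/2})=o(G_\tau(x))$. The second term of $\mathcal N(x,\tau)$ is also $o(G_\tau(x))$, because $m>1$. So (27) holds.

Suppose now that $\xi\to\infty$. Note that $2|x|\le X_*$. The measure $G_\tau(x-x')\,dx'$ has mass at most $e^{-\xi/4}$ outside $|x'-x|\le|x|/\sqrt\xi$. Split the region into four parts.

- The part $|x'-x|\le|x|/\sqrt\xi$ contributes $(1+o(1))\,am\,\psi(|x|)$, by (29).
- On the part $|x'|\le\sqrt\tau/\xi$, we have $G_\tau(x-x')\le e^{1/2}G_\tau(x)$. It contributes $o(G_\tau(x))$, by (28).
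- The part $|x'|>X_*$ contributes $O(e^{-X_*})=o(\psi(|x|))$.
- On the rest, $|x'|\ge|x|/\xi^2$, so $I_\pm(x')\le C\xi^{2m}\psi(|x|)$ by (29). It contributes at most $C\xi^{2m}e^{-\xi/4}\psi(|x|)=o(\psi(|x|))$.

This proves (27). Thus (22) holds whenever $\Theta_0$ is bounded.

### 6.5 Behind and ahead of the front

We use the hair-trigger theorem [1]: a solution of $v_t=\Delta v+f(v)$ in $\mathbb R^2$ with a continuous nonzero datum valued in $[0,1]$ converges to $1$ locally uniformly.

**Lemma 12.** *Suppose $y_n,s_n\to\infty$, $t_n-s_n\to\infty$, and $\liminf v(x_n,y_n,s_n)>0$. Then $v(x_n,y_n,t_n)\to1$.*

*Proof.* By interior estimates and the strong maximum principle, $v(\cdot,\cdot,s_n)$ is bounded below by a positive constant on the disc of radius $3$ about $(x_n,y_n)$, for large $n$. The first Dirichlet eigenvalue of this disc is less than $1$. So a fixed small multiple of the eigenfunction is a subsolution and stays below $v$ at all later times.

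Any limit of the translates of $v$ by $(x_n,y_n,t_n)$ is therefore a bounded entire solution in the plane that lies above a fixed bump at all times. It is at least $1$ by the hair-trigger theorem, and at most $1$ by comparison with the reaction ODE. ∎

For large $s$ with $s\ge y/2$, the function $s\mapsto\Theta(x,y,s)$ is Lipschitz, uniformly in $(x,y)$. Only the Gaussian term needs checking. If $|x|\le s$, then $|\partial_sG_s(x)|\le CG_s(x)$. If $|x|\ge s$, then $|\partial_sG_s(x)|\le Cx^2e^{-|x|/4}\le C\psi(|x|)$. Also, $\Theta(x,y,s)\to\infty$ as $s\to\infty$ for fixed $(x,y)$.

By Lemma 6, $\Psi_\lambda(0)$ lies in a compact subset of $(0,1)$, and $\Psi_\lambda$ tends to its limits at $\pm\infty$ uniformly in $\lambda$.

Suppose $\Theta_0\to+\infty$. By (23), there is $s\in(y_0/2,t)$ with $\Theta(x_0,y_0,s)=0$. The Lipschitz bound gives $t-s\to\infty$. By the bounded case, $v(x_0,y_0,s)$ stays away from $0$. Lemma 12 gives $v(x_0,y_0,t)\to1$.

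Suppose $\Theta_0\to-\infty$, and let $t'=\max(t,y_0/2)$. By (23), $\Theta(x_0,y_0,t')\to-\infty$. So there is $s>t'$ with $\Theta(x_0,y_0,s)=0$, and $s-t\ge s-t'\to\infty$. By the bounded case, $v(x_0,y_0,s)$ stays away from $1$. Lemma 12 then forces $v(x_0,y_0,t)\to0$.

This completes the proof of Theorem 2. ∎

## 7. Proof of Corollary 3

By Theorem 2 and Lemma 6, the points in (a)–(c) satisfy $\Theta=\Psi_\lambda^{-1}(\theta)+o(1)$.

In (a) and (b), §6.2 gives $y=2t+O(\log t)$. The Gaussian term in (4) dominates in (a), and the term containing $\psi$ dominates in (b). Respectively,

$$
e^\Theta\sim\frac{B\,e^{-\xi^2/4}}{4\pi t^2}\,e^{2t-y},\qquad e^\Theta\sim\frac{mA(1)|\tan\varphi|^m}{2^m\sqrt\pi}\,\frac{\log t}{t^{3/2+m}}\,e^{2t-y}.
$$

In (c), with $\lambda=\sqrt{1-m\gamma}$, (4) gives $y=2\lambda t+O(\log t)$, and then

$$
e^\Theta\sim\frac{\lambda(1-\lambda^2)A(\lambda)}{\sqrt{\pi t}}\,e^{-\lambda(y-2\lambda t)}.
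$$

Solving for $y$ proves (a)–(c).

For (d), fix $c>0$ and consider points with $|x|^m\ge ce^t/t$. By Theorem 1, $v\to0$ at such points if $y$ is bounded. By Theorem 2 and (4), $v\ge\theta$ then forces $|x|^m$ to be of order $e^t/t$ and $y$ to be of order $\sqrt t$. In this range $\lambda\to0$, and

$$
e^\Theta\sim\frac{A(0)\,e^t}{\sqrt{4\pi}\,t\,|x|^m}\cdot\frac y{\sqrt t}\,e^{-y^2/4t}.
$$

The last factor has maximum $\sqrt{2/e}$, attained at $y=\sqrt{2t}$. Theorem 2 now gives (d). ∎
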